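\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{art}[thm]{}

\newcommand{\proof}{\noindent {\bf Proof: \/}}
\newcommand{\qed}{{\hfill $\square$}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Kbar}{{\overline K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hh}{\hat h_L}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\av}{av}

\title{An elementary proof of the Bogomolov conjecture\\ for totally degenerate abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Our ground field is $K=k(B)$, where $k$ is algebraically closed of any characteristic and $B$ is an integral projective $k$-variety, regular in codimension $1$. Heights over $K$ are taken with respect to the set $M_B$ of prime divisors of $B$, weighted by their degrees for a fixed ample class $\mathbf c$. Let $A$ be an abelian variety over $K$, and suppose that $A$ is totally degenerate at a place $v\in M_B$ (see \ref{uniformization}). We give a short proof of the following theorem of Gubler \cite{Gu2}, in which $\hh$ denotes the N\'eron--Tate height.

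\begin{thm} \label{main}
Let $L$ be an ample symmetric line bundle on $A$ and let $X$ be a closed subvariety of $A_\Kbar$. Unless $X$ is a torsion translate of an abelian subvariety, there is $\ve>0$ for which
$$X(\ve):=\{P\in X(\Kbar)\mid \hh(P)\le\ve\}$$
is not Zariski dense in $X$.
\end{thm}

Over number fields, the Bogomolov conjecture is a theorem of Ullmo \cite{Ul} and Zhang \cite{Zh2}. Gubler carried their equidistribution method over to the place $v$. His proof uses heights of subvarieties, the fundamental inequality, Mumford models, and his structure theorems for tropical analytic varieties and canonical measures \cite{Gu1}. The conjecture is now known for all abelian varieties over function fields. In characteristic $0$, Gao--Habegger \cite{GH} and Cantat--Gao--Habegger--Xie \cite{CGHX} proved it with the complex analytic Betti map. The proof of Xie--Yuan \cite{XY} in arbitrary characteristic rests on Yamaki's extension of Gubler's method (\cite{Ya1}, \cite{Ya2}). The recent proof of Lin--Lu--Yap \cite{LLY} also treats bad reduction by that method.

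The proof below needs no equidistribution, heights of subvarieties, formal models or Berkovich spaces, and no structure theory of tropical varieties. It compares two counts on the real torus $\R^n/\Lambda$ attached to $A$ at $v$, at a scale $1/R$. Each count comes from a determinant of theta functions.
\begin{itemize}
\item[(I)] A $d$-dimensional subvariety $X$ contains only $O(R^d)$ points with mutual distances greater than $1/R$. By the pigeonhole principle, many differences of small points of $X$ then have a proportion $\gg R^{-d}$ of their conjugates within $1/R$ of the origin.
\item[(II)] Within $1/R$ of the origin, a theta function of level $m$ is very close to one of level $m/R$. By the product formula, generic small points of a subvariety $Y$ then have, in the limit, a proportion at most $R^{-\dim Y}$ of their conjugates there.
\end{itemize}
For $Y=X-X$, this forces $\dim(X-X)=\dim X$, which means that $X$ is a coset. The results we quote are classical: canonical metrics, the cocycle of a line bundle on an analytic torus, basic facts on coherent sheaves and Hilbert polynomials, and Poincar\'e reducibility.

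Several ideas are borrowed. Contracting the diagonal by a difference map goes back to \cite{Ul} and \cite{Zh2}, and turning this into a dimension count on $\R^n/\Lambda$ is Gubler's idea. David and Philippon \cite{DP} showed over number fields that diophantine approximation can replace equidistribution. The pigeonhole principle at a place of multiplicative reduction is familiar from Hindry--Silverman \cite{HS}, and interpolation determinants from Laurent \cite{Lau} and Bombieri--Pila \cite{BP}. The work closest to (II) is that of Looper \cite{Lo} and Looper--Yap \cite{LY}. Following Baker \cite{Ba}, they apply the product formula to determinants of sections of small height, in order to bound heights and orders of points. Their estimate at a place of stable bad reduction is derived from non-archimedean pluripotential theory. To our knowledge, what is new here is the pair of direct estimates in Lemmas \ref{packing} and \ref{determinant}, and the deduction of Theorem \ref{main} from them.

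In \S 2, we fix notation for heights and construct sections of small height. The two local estimates are proved in \S 3. Statement (II) is the subject of \S 4. In \S 5, we deduce Theorem \ref{main} and record an explicit value of $\ve$ for subvarieties which are not cosets.

\vspace{3mm}
\centerline{\it Terminology}
\vspace{1mm}

Subvarieties are closed, reduced and irreducible, and they are taken over an algebraically closed field. For a reducible closed set, Theorem \ref{main} is to be applied to each component. We write $L^m$ for $L^{\otimes m}$ and put $V_m:=H^0(A,L^m)$.

Let $Y$ be a subvariety of $A_\Omega$, for an algebraically closed field $\Omega\supset K$. The {\it Hilbert function} $H_Y(m)$ is the rank of the restriction map $V_m\otimes_K\Omega\to H^0(Y,L^m)$. It does not change under base extension, and for large $m$ it is a polynomial in $m$ of degree $\dim Y$.

\section{Canonical heights}

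In this section, $L$ is a very ample symmetric line bundle on $A$ and $S_1$ is a basis of $V_1$. The degeneracy of $A$ plays no role yet.

\begin{art} \rm \label{averages}
For $w\in M_B$, put $|\alpha|_w:=\exp(-\deg_{\mathbf c}(w)\ord_w(\alpha))$, and let $\K_w$ be the completion of an algebraic closure of $K_w$. Given a finite extension $F/K$, we write $\av_{\iota|w}$ for the average over the finitely many $K$-embeddings $\iota:F\to\K_w$. Such an average is unchanged if $F$ is enlarged, so we always take $F$ large enough to define the objects at hand. The product formula for the norm $N_{F/K}(\alpha)$ gives
\begin{equation} \label{product formula}
\sum_{w\in M_B}\av_{\iota|w}\log|\iota\alpha|_w=0\qquad(\alpha\in F^\times),
\end{equation}
whether or not $F/K$ is separable.
\end{art}

\begin{art} \rm \label{canonical metrics}
Fix a non-zero $K$-rational vector $\rho$ in the fibre of $L$ at $0$. It singles out an isomorphism $[2]^*L\cong L^4$, namely the one sending $\rho$ to $\rho^{\otimes4}$. A metric on $L$ over $A(\K_w)$ is called {\it bounded} if the function $\log\max_{t\in S_1}\|t\|$ is bounded. We use the following standard facts (see \cite{BG}, \S 9.5, or \cite{Zh1}, \S 2).
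\begin{itemize}
\item[(a)] For every $w$, there is exactly one bounded metric $\|\cdot\|_w$ for which $[2]^*L\cong L^4$ is an isometry. It is called the {\it canonical metric}.
\item[(b)] For $s\in V_m$, the number $\|s\|_{w,\sup}:=\sup_{P\in A(\K_w)}\|s(P)\|_w$ is finite, and it is at most $1$ for all but finitely many $w$.
\item[(c)] If $P\in A(F)$ and $\ell$ is a non-zero $F$-rational vector in the fibre of $L$ at $P$, then
$$\hh(P)=-\sum_{w\in M_B}\av_{\iota|w}\log\|\iota\ell\|_w.$$
\end{itemize}
Recall also that $\hh$ is a non-negative quadratic form on $A(\Kbar)$.

For a finite subset $S$ of $V_m$, we put
$$C_w(S):=\max\bigl(1,\max_{s\in S}\|s\|_{w,\sup}\bigr),\qquad h(S):=\sum_{w\in M_B}\log C_w(S).$$
The sum is finite by (b), and (a) gives $h([2]^*S)=h(S)$. The set $SS'$ of products of elements of $S$ and $S'$ satisfies $h(SS')\le h(S)+h(S')$.
\end{art}

The next lemma is a soft version of the construction of special bases in \cite{Ba} and \cite{Lo}.

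\begin{lem} \label{small sections}
For every $\eta>0$, there is an integer $q\ge1$ such that for all large multiples $m$ of $q$, the space $V_m$ is spanned by a finite set $S$ with $h(S)\le\eta m$.
\end{lem}

\proof Choose $q=4^i$ with $h(S_1)<\eta q$. The sections in $S':=[2^i]^*S_1\subset V_q$ have no common zero, so they define a morphism $\varphi$ from $A$ to a projective space. By Serre's finiteness theorem for the coherent sheaf $\varphi_*O_A$ (\cite{Ha}, Theorem II.5.19 and Exercise II.5.9), $\bigoplus_{j\ge0}V_{qj}$ is a finitely generated module over the polynomial ring on $S'$. Suppose that it is generated in degrees $j\le j_0$, and let $S''$ be a basis of $V_{qj_0}$. For $j\ge j_0$, the set $S:=S''(S')^{j-j_0}$ spans $V_{qj}$ and satisfies $h(S)\le h(S'')+jh(S_1)$. This is at most $\eta qj$ for large $j$. \qed

\section{Theta functions}

Throughout this section, we work over $\K:=\K_v$. The valuation $v:=-\log|\cdot|_v$ of $\K$ has value group $\Q$. We first write sections and their norms in coordinates, and then we estimate two determinants.

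\begin{art} \rm \label{uniformization}
Total degeneracy at $v$ means that $A_\K$ is, as a rigid analytic group, a quotient ${\mathbb G}_m^n/M$. Here $M$ is a subgroup of $T:=(\K^\times)^n$ which the map
$$\val:T\longrightarrow\Q^n,\qquad x\mapsto(v(x_1),\dots,v(x_n)),$$
sends isomorphically onto a lattice $\Lambda$ of full rank in $\R^n$. For $x\in T$ and $\gamma\in M$, we always write $u:=\val(x)$ and $\lambda:=\val(\gamma)$.

An ample line bundle $L_0$ on $A$ has the following description (\cite{FvdP}, Chapter 6, or \cite{BL}, \S 2). There are a homomorphism $\gamma\mapsto\sigma_\gamma$ from $M$ to the character group of $T$ and constants $d_\gamma\in\K^\times$, with $d_{\gamma\gamma'}=d_\gamma d_{\gamma'}\sigma_\gamma(\gamma')$, such that the pull-back of $L_0$ to the torus is trivial with factor of automorphy $d_\gamma\sigma_\gamma(x)$. Thus sections of $L_0$ correspond to analytic functions $f$ with $f(x)=d_\gamma\sigma_\gamma(x)f(\gamma x)$. The symmetric bilinear form $b$ on $\R^n$ given by $b(\lambda,u)=v(\sigma_\gamma(x))$ is positive definite.
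\end{art}

\begin{art} \rm \label{normalization}
Suppose that $L_0$ is also symmetric. For an integer $N\ge1$, put
$$L:=(L_0\otimes[-1]^*L_0)^N\cong L_0^{2N}.$$
The factor of automorphy of $[-1]^*L_0$ is $d_{\gamma^{-1}}\sigma_\gamma(x)$, and $d_\gamma d_{\gamma^{-1}}=\sigma_\gamma(\gamma)$. Hence $L$ has the factor $Z_\gamma(x):=\sigma_\gamma(\gamma x^2)^N$. We give $\R^n$ the scalar product $\langle\,,\rangle:=Nb$, with euclidean norm $|\cdot|$. Then
\begin{equation} \label{cocycle}
\begin{gathered}
Z_{\gamma\gamma'}(x)=Z_\gamma(\gamma'x)Z_{\gamma'}(x),\qquad Z_{\gamma^2}(x^2)=Z_\gamma(x)^4,\\
v(Z_\gamma(x))=|u+\lambda|^2-|u|^2.
\end{gathered}
\end{equation}
We denote a character of $T$ by $x\mapsto x^a$, where the vector $a\in\R^n$ is determined by
$$|x^a|_v=e^{2\langle a,u\rangle}.$$
These vectors form a lattice $\Gamma$ of full rank. It lies in $\Q^n$ because $b$ is rational.

As $N$ varies, lengths in $\Lambda$ are proportional to $N^{1/2}$ and lengths in $\Gamma$ are proportional to $N^{-1/2}$. We fix $N$ so large that $L$ is very ample and
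\begin{itemize}
\item[(L1)] $|\lambda|\ge7$ for all $\lambda\in\Lambda\setminus\{0\}$;
\item[(L2)] every point of $\R^n$ has distance at most $1/2$ from $\Gamma$.
\end{itemize}
Since $\hh=2N\hat h_{L_0}$, Theorem \ref{main} for $L_0$ is equivalent to Theorem \ref{main} for $L$. {\it For the rest of the paper, $L$ is this line bundle.}
\end{art}

\begin{art} \rm \label{explicit metric}
Let $\omega$ be the section trivializing the pull-back of $L$, scaled so that $\omega(1)=\rho$. By GAGA, it identifies $V_m\otimes\K$ with the space of Laurent series $s(x)=\sum_{a\in\Gamma}c_ax^a$ which converge on $T$ and satisfy $s(x)=Z_\gamma(x)^ms(\gamma x)$ for all $\gamma\in M$. If $x\in T$ lifts $P\in A(\K)$, then the canonical metric is given by
\begin{equation} \label{metric}
\|s(P)\|_v=|s(x)|_v\,e^{-m|u|^2}.
\end{equation}
This is well known (compare \cite{We}), and we recall the reason. By \eqref{cocycle}, the rule $\|\omega(x)\|=e^{-|u|^2}$ descends to a metric on $L$, and $\omega(x^2)\mapsto\omega(x)^{\otimes4}$ descends to an isometry $[2]^*L\cong L^4$ sending $\rho$ to $\rho^{\otimes 4}$. Take a closed polyannulus which maps onto $A(\K)$. The elements of $S_1$ have no common zero there, so they generate the unit ideal of its affinoid algebra. Hence the metric is bounded, and \eqref{metric} follows from \ref{canonical metrics}(a).
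\end{art}

\begin{art} \rm \label{theta series}
With the weight from \eqref{metric}, a monomial becomes a Gaussian centred at $a/m$:
\begin{equation} \label{gaussian}
|x^a|_v\,e^{-m|u|^2}=e^{|a|^2/m}\,e^{-m|u-a/m|^2}.
\end{equation}
Let $s=\sum c_ax^a\in V_m\otimes\K$. On the non-empty set $\val^{-1}(a/m)$, Cauchy's inequality bounds $|c_ax^a|_v$ by the supremum of $|s(x)|_v$. Thus $|c_a|_v\,e^{|a|^2/m}\le\|s\|_{v,\sup}$, and so
\begin{equation} \label{cauchy}
|c_ax^a|_v\,e^{-m|u|^2}\le\|s\|_{v,\sup}\,e^{-m|u-a/m|^2}\qquad(x\in T).
\end{equation}
For $a\in\Gamma$ and $m\ge 1$, we have the classical {\it theta series}
$$\theta_{m,a}(x):=\sum_{\gamma\in M}Z_\gamma(x)^m(\gamma x)^a.$$
By \eqref{cocycle} and \eqref{gaussian}, its terms satisfy
\begin{equation} \label{terms}
|Z_\gamma(x)^m(\gamma x)^a|_v=e^{m|u|^2+|a|^2/m}\,e^{-m|u+\lambda-a/m|^2}.
\end{equation}
So the series converges on $T$, and the first identity in \eqref{cocycle} shows that $\theta_{m,a}\in V_m\otimes\K$.

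For $P\in A(\K)$, we put
$$\tau(P):=\min\{|\val(x)|\mid x\in T\text{ lifts }P\}.$$
This is the distance from the image of $P$ in $\R^n/\Lambda$ to the origin. From now on, $R$ denotes a positive integer.
\end{art}

\begin{lem} \label{packing}
Let $X$ be a subvariety of $A_\K$. If $P_1,\dots,P_D\in X(\K)$ satisfy $\tau(P_i-P_j)>1/R$ for all $i\ne j$, then $D\le H_X(R)$.
\end{lem}

\proof Let $x_i\in T$ lift $P_i$ and put $u_i:=\val(x_i)$. By (L2), there is $a_i\in\Gamma$ with $|u_i-a_i/R|\le\frac1{2R}$. The hypothesis and (L1) give
$$|u_j+\lambda-a_i/R|>\tfrac1{2R}\qquad\text{unless $j=i$ and $\lambda=0$.}$$
Expand $\det(\theta_{R,a_i}(x_j))$ as a convergent sum over permutations $\pi$ and tuples $(\gamma_1,\dots,\gamma_D)\in M^D$. By \eqref{terms}, the absolute values of the summands are, up to a common factor,
$$\exp\Bigl(-R\sum_i|u_{\pi(i)}+\lambda_i-a_i/R|^2\Bigr).$$
The summand with $\pi={\rm id}$ and all $\lambda_i=0$ is strictly larger than every other one, so the determinant is not zero. Hence the $D$ sections $\theta_{R,a_i}$ are linearly independent on $X$. \qed

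\vspace{3mm}

For sections $s_1,\dots,s_D$ of $L^m$ and points $P_1,\dots,P_D$, we view $\det(s_i(P_j))$ as an element of the tensor product of the fibres of $L^m$ at the $P_j$. In particular, it has a canonical norm.

\begin{lem} \label{determinant}
Let $Y$ be a subvariety of $A_\K$ and let $m=lR$ for an integer $l\ge1$. Let $s_1,\dots,s_D\in V_m\otimes\K$ satisfy $\|s_i\|_{v,\sup}\le C$. Let $P_1,\dots,P_D\in Y(\K)$, and let $J$ be the number of indices $j$ with $\tau(P_j)\le1/R$. Then
$$\|\det(s_i(P_j))\|_v\le C^D\exp\Bigl(-\frac m{R^2}\bigl(J-H_Y(l)\bigr)\Bigr).$$
\end{lem}

\proof Write $s_i=\sum_ac_{i,a}x^a$ and put
$$g_i:=\sum_{|a|\le2l}c_{i,a}\,\theta_{l,a}\in V_l\otimes\K.$$
Although $s_i$ and $g_i$ belong to different line bundles, both are functions on $T$. We claim that
\begin{equation} \label{approximation}
|s_i(x)-g_i(x)|_v\,e^{-m|u|^2}\le Ce^{-m/R^2}\qquad\text{if }|u|\le1/R.
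\end{equation}
It suffices to bound the contribution of each $a\in\Gamma$. If $|a|>2l$, then $|u-a/m|\ge1/R$ and we apply \eqref{cauchy}. If $|a|\le2l$, then $|u-a/l|\le3$, and so $|u+\lambda-a/l|\ge4$ for $\lambda\ne0$ by (L1). Now \eqref{terms} yields
$$|\theta_{l,a}(x)-x^a|_v\le e^{-(16-9)l}\,|x^a|_v\le e^{-m/R^2}|x^a|_v,$$
while $|c_{i,a}x^a|_v\,e^{-m|u|^2}\le C$ by \eqref{cauchy}. This proves \eqref{approximation}.

Number the points and choose lifts $x_j$ so that $u_j:=\val(x_j)$ satisfies $|u_j|\le1/R$ for $j\le J$. The linear map $g\mapsto(g(x_j))_{j\le J}$ on $V_l\otimes\K$ kills the sections vanishing on $Y$. Therefore the $D\times J$ matrix $(g_i(x_j))$ has rank at most $H_Y(l)$.

For $j\le J$, split the $j$-th column of $(s_i(x_j))$ into the main part $(g_i(x_j))_i$ and the error $(s_i(x_j)-g_i(x_j))_i$, and expand the determinant by multilinearity. A non-zero determinant in this expansion has at most $H_Y(l)$ main columns, and hence at least $J-H_Y(l)$ error columns. Weight the absolute values in the $j$-th column by $e^{-m|u_j|^2}$, as in \eqref{metric}. By \eqref{approximation}, the entries of an error column then have size at most $Ce^{-m/R^2}$, and all other entries have size at most $C$. The ultrametric inequality gives the lemma. \qed

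\section{The non-concentration theorem}

We now combine Lemma \ref{determinant} with the product formula. For $P\in A(\Kbar)$, let $\delta_R(P)$ be the proportion of $K$-embeddings $\iota:F\to\K_v$ with $\tau(\iota P)\le1/R$. Here $F$ is any finite extension of $K$ over which $P$ is defined.

\begin{thm} \label{nonconcentration}
Let $Y$ be a subvariety of $A_\Kbar$ and let $\ve,\delta\ge0$. If the set
$$\Sigma:=\{P\in Y(\Kbar)\mid\hh(P)\le\ve,\ \delta_R(P)\ge\delta\}$$
is Zariski dense in $Y$, then
$$\delta\le R^{-\dim Y}+R^2\ve.$$
\end{thm}

\proof Let $\eta>0$ and take $q$ from Lemma \ref{small sections}. Let $m=lR$ be a large multiple of $qR$, and let $S$ span $V_m$ with $h(S)\le\eta m$. Put $D:=H_Y(m)$ and choose $s_1,\dots,s_D\in S$ which are linearly independent on $Y$. No non-trivial linear combination of them vanishes on $\Sigma$. Hence there are $P_1,\dots,P_D\in\Sigma$ with
$$\Delta:=\det(s_i(P_j))\ne0.$$
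Choose a finite extension $F/K$ over which $Y$ and the $P_j$ are defined. By \eqref{product formula} and \ref{canonical metrics}(c), we have
\begin{equation} \label{lower bound}
\sum_{w\in M_B}\av_{\iota|w}\log\|\iota\Delta\|_w=-m\sum_{j=1}^D\hh(P_j)\ge-mD\ve.
\end{equation}

Since the $s_i$ are defined over $K$, we have $\iota\Delta=\det(s_i(\iota P_j))$. For $w\ne v$, the ultrametric inequality gives $\log\|\iota\Delta\|_w\le D\log C_w(S)$. For $\iota:F\to\K_v$, the points $\iota P_j$ lie on the base change of $Y$ along $\iota$, whose Hilbert function is again $H_Y$. We apply Lemma \ref{determinant} for each such $\iota$. The numbers $J$ which occur have average $\sum_j\delta_R(P_j)\ge D\delta$, and so
$$\av_{\iota|v}\log\|\iota\Delta\|_v\le D\log C_v(S)-\frac m{R^2}\bigl(D\delta-H_Y(l)\bigr).$$
Inserting these bounds in \eqref{lower bound} gives
$$-mD\ve\le mD\eta-\frac m{R^2}\bigl(D\delta-H_Y(l)\bigr),$$
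that is,
$$\delta\le\frac{H_Y(l)}{H_Y(lR)}+R^2(\ve+\eta).$$
The quotient tends to $R^{-\dim Y}$ as $m\to\infty$. Finally, we let $\eta\to0$. \qed

\vspace{3mm}

The following consequence is usually derived from the Lang--N\'eron theorem and the vanishing of the trace of $A$.

\begin{cor} \label{height zero}
Every $Q\in A(\Kbar)$ with $\hh(Q)=0$ is a torsion point.
\end{cor}

\proof We may replace $Q$ by a positive multiple. Multiplying by the number of components of the Zariski closure of $\Z Q$, we arrange that this closure is an abelian subvariety $Y$. As $\Q^n/\Lambda$ is a torsion group, we can also arrange that $\tau(\iota Q)=0$ for each of the finitely many $\iota$. Then all $P\in\Z Q$ satisfy $\hh(P)=0$ and $\delta_2(P)=1$. Theorem \ref{nonconcentration} gives $1\le2^{-\dim Y}$, and hence $Y=\{0\}$. \qed

\section{The Bogomolov conjecture}

Let $X$ be a subvariety of $A_\Kbar$ of dimension $d$. The image $Y:=X-X$ of $X\times X$ under the difference map is again a subvariety. Theorem \ref{main} will follow from one inequality.

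\begin{prop} \label{main inequality}
If $X(\ve)$ is Zariski dense in $X$, then for every integer $R\ge1$,
$$\frac1{2H_X(R)}\le R^{-\dim Y}+4R^2\ve.$$
\end{prop}

\proof Put $H:=H_X(R)$ and let $W$ be a proper closed subset of $Y$. By Theorem \ref{nonconcentration}, it is enough to find $P\in Y(\Kbar)\setminus W$ with $\hh(P)\le4\ve$ and $\delta_R(P)\ge\frac1{2H}$.

For $i<j$, the condition $P_i-P_j\notin W$ defines a non-empty open subset of the irreducible variety $X^{2H}$. Since $X(\ve)^{2H}$ is dense there, we find $P_1,\dots,P_{2H}\in X(\ve)$ satisfying all these conditions. The parallelogram law gives $\hh(P_i-P_j)\le4\ve$.

Let $X$ and the $P_i$ be defined over $F$, and fix a $K$-embedding $\iota:F\to\K_v$. Call a pair $i<j$ {\it close} if $\tau(\iota P_i-\iota P_j)\le1/R$. By Lemma \ref{packing}, applied to the base change of $X$ along $\iota$, any $H+1$ indices contain a close pair. Starting from all $2H$ indices, we can therefore find a close pair and discard one of its members $H$ times in succession. So there are at least $H$ close pairs. Averaging over $\iota$, we get
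$$\sum_{i<j}\delta_R(P_i-P_j)\ge H.$$
This sum has fewer than $2H^2$ terms, so one of them is at least $\frac1{2H}$. \qed

\vspace{3mm}

\noindent{\bf Proof of Theorem \ref{main}: \/}
Suppose that $X(\ve)$ is dense for every $\ve>0$. Proposition \ref{main inequality} gives
$$R^{\dim Y}\le2H_X(R)=O(R^d)\qquad(R\to\infty),$$
and hence $\dim Y\le d$. Fix $P\in X(\Kbar)$. The irreducible variety $Y$ contains the $d$-dimensional subvariety $X-P$, so $Y=X-P$. It follows that $Y-Y=X-X=Y$. Thus $Y$ is an abelian subvariety and $X=P+Y$.

It remains to find a torsion point on $X$. By Poincar\'e reducibility (\cite{Mu}, \S 19), there is an endomorphism $\psi$ of $A_\Kbar$ whose kernel contains $Y$ with finite index. For a large integer $c$, the symmetric line bundle $L^c\otimes\psi^*L^{-1}$ is ample, and so $\hh\circ\psi\le c\,\hh$. As $\psi$ is constant on $X$, we get $\hh(\psi(P))\le c\,\ve$ for all $\ve>0$. By Corollary \ref{height zero}, $\psi(P)$ is a torsion point. Hence $rP\in Y$ for some integer $r\ge1$. Choose $P'\in Y(\Kbar)$ with $rP'=rP$. Then $P-P'$ is a torsion point and $X=(P-P')+Y$. \qed

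\vspace{3mm}

For subvarieties which are not cosets, the same inequality gives a bound which is polynomial in the degree, as in \cite{DP} over number fields.

\begin{cor} \label{explicit}
Let $L$ be as in \ref{normalization}, and suppose that $X$ is not a translate of an abelian subvariety. Then $X(\ve)$ is not Zariski dense in $X$ for
$$\ve<\tfrac14\,(8\deg_LX)^{-d-3}.$$
\end{cor}

\proof The preceding proof shows that $\dim Y\ge d+1$. Put $R:=8\deg_LX$. The sections of $V_R$ embed $X$ as a non-degenerate subvariety of degree $R^d\deg_LX$ in a projective space of dimension $H_X(R)-1$. The degree of a non-degenerate subvariety exceeds its codimension (see \cite{EH}), so
$$H_X(R)\le R^d\deg_LX+d\le2R^d\deg_LX=\tfrac14R^{d+1}.$$
If $X(\ve)$ is dense, then Proposition \ref{main inequality} gives $2R^{-d-1}\le R^{-d-1}+4R^2\ve$, that is, $\ve\ge\frac14R^{-d-3}$. \qed

\end{document}
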